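\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sol}{\mathtt{sol}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\alg}{\textbf{reweightSetCover}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}}

\title{Tight Bounds for Streaming Set Cover in Near-Linear Space}
\author{Claude}
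\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many passes over a data stream are needed to match the greedy algorithm for Set Cover with near-linear memory. For $n$ elements and $m=n^{O(1)}$ sets, we give a randomized polynomial-time algorithm that finds a $(1+o(1))\ln n$-approximate cover in $(1+o(1))\ln n/\ln\ln n$ passes and $\tO(n)$ space.\footnote{The notations $\tO$ and $\tOm$ suppress factors polylogarithmic in $n$ and $m$. Space is measured in bits, and $\log$ is in base two.} Both leading constants are optimal once $m\ge n^{1+\Omega(1)}$. Earlier algorithms in this space took $\Omega(\log n)$ passes to reach a logarithmic ratio.

More generally, for $\log\log n\le p\le\log n-1$ and $m\ge n^{1+\Omega(1)}$ at most quasi-polynomial, we show that the best ratio achievable in $p$ passes and $\tO(n)$ space is
\[
\Theta\Bigl(\min\Bigl\{p,\frac{\log m}{\log n}\Bigr\}\cdot n^{1/(p+1)}+\log n\Bigr).
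\]
In this range, this closes the $\Theta(p^3)$ gap left by Chakrabarti and Wirth. The number of sets turns out to matter: for $m=n^{\log n}$, a logarithmic ratio requires $\Omega(\log n)$ passes.

Finally, we show that for $m=n^{O(1)}$, $O(\log n/\log\log n)$ passes suffice even if the stream deletes sets. This is optimal, and is a quadratic improvement over the previous bound.
\end{abstract}

\section{Introduction}

An instance of Set Cover consists of a ground set $U$ of $n$ elements and a family $\cF$ of $m\ge n$ sets whose union is $U$. The task is to cover $U$ with as few of these sets as possible. We write $\opt$ for the size of a smallest cover. The greedy algorithm comes within a factor $1+\ln n$ of $\opt$, and no polynomial-time algorithm achieves $(1-\eps)\ln n$ unless $\mathrm{P}=\mathrm{NP}$~\cite{DS14}.

Each greedy step examines the whole input, which is impractical when the input does not fit in memory. In the \emph{streaming} version of the problem~\cite{SG09}, the sets arrive one at a time, each with an identifier, and the algorithm reads this list in a small number of passes. (The list may contain empty or repeated sets.) Since $\Omega(n)$ bits are needed just to check that a cover exists, $\tO(n)$ is the natural target for the space. The basic question is how many passes it takes to recover the guarantee of greedy within this space. Figure~\ref{fig:table} lists the known answers together with ours.

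\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Result}&\textbf{Approximation}&\textbf{Passes}&\textbf{Space}\\
\hline\hline
\cite{CKW10}&$(1+\eps)\ln n+1$&$O(\eps^{-1}\log n)$&$\tO(n)$\\ \hline
\cite{CW16}&$(p+1)\,n^{1/(p+1)}$&$p$&$\tO(n)$\\ \hline
\cite{HIMV16}&$O(\rho/\delta)$&$2/\delta$&$\tO(mn^\delta)$\\ \hline
\cite{AK18} (D)&$O(\log n)$&$O(\log m\log n)$&$\tO(n)$\\ \hline
\cite{CW16}&$0.99\,n^{1/(p+1)}/(p+1)^2$&$p$&more than $\tO(n)$\\ \hline
\cite{AS26}&$p\le\alpha\ll\frac1p(n/\log m)^{1/(p+1)}$&$p$&$\tOm(\frac m\alpha(\frac n\alpha)^{1/p})$\\
\hline\hline
Theorem~\ref{thm:alg}&$O(\frac{\log m}{\log n}\,n^{1/(p+1)}+\log n)$&$p$&$\tO(n)$\\ \hline
Corollary~\ref{cor:alg} (P)&$(1+o(1))\ln n$&$(1+o(1))\frac{\ln n}{\ln\ln n}$&$\tO(n)$\\ \hline
Theorem~\ref{thm:dyn} (P, D)&$(1+o(1))\ln n$&$O(\frac{\log n}{\log\log n})$&$\tO(n)$\\ \hline
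Theorem~\ref{thm:lb}&$\frac{C}{180}(n/\ln m)^{1/(p+1)}$&$p$&$\Omega(m^{1/(2C-1)}/p^7)$\\ \hline
\end{tabular}
\caption{Earlier bounds (top) and new bounds (bottom). Rows marked D allow deletions, and rows marked P assume $m=n^{O(1)}$. Here $\rho$ is the ratio of an offline solver, and $C$ is any integer between $1$ and $p$.}
\label{fig:table}
\end{figure}

\mypar{Related work.}
Saha and Getoor~\cite{SG09} obtained an $O(\log n)$-approximation in $O(\log n)$ passes. The standard way to do this in $\tO(n)$ space is \emph{threshold greedy}: a pass accepts every set that covers at least $\tau$ new elements, and $\tau$ decreases geometrically from pass to pass~\cite{CKW10}. Emek and Ros\'en~\cite{ER14} studied a single pass, where the right ratio is about $\sqrt n$. Chakrabarti and Wirth~\cite{CW16} showed that $p$ passes of threshold greedy give the ratio $(p+1)n^{1/(p+1)}$, and that no algorithm with $\tO(n)$ space improves on this by more than $O(p^3)$. For a logarithmic ratio, their bounds leave the number of passes between $\Omega(\log n/\log\log n)$ and $O(\log n)$.

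A second line of work spends memory on every set. Improving on~\cite{DIMV14}, Har-Peled, Indyk, Mahabadi and Vakilian~\cite{HIMV16} used element sampling to get a logarithmic ratio in $O(1/\delta)$ passes and $\tO(mn^\delta)$ space; see~\cite{BEM17,IMR17} for sharper ratios. They conjectured that this trade-off is tight. After progress on a single pass~\cite{AKL16} and on sub-logarithmic ratios~\cite{Ass17}, Assadi and Sundaresan~\cite{AS26} proved the conjecture, up to a constant factor in the number of passes. The algorithms in this line can reach $O(\log n/\log\log n)$ passes, but they then use $\tO(m)$ space, and $m$ may be much larger than $n$.

For streams with deletions, Assadi and Khanna~\cite{AK18} gave an $O(\log n)$-approximation in $O(\log m\log n)$ passes and $\tO(n)$ space, by repeatedly solving maximum coverage. A $\log\log$ factor was later removed from the number of passes of that subroutine~\cite{CMW24}.

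\subsection{Our results}

These results leave three questions about near-linear space.
\begin{enumerate}
\item[(A)] Does a logarithmic ratio take $\log n$ passes, or only $\log n/\log\log n$?
\item[(B)] What is the best ratio in $p$ passes? In particular, can threshold greedy be beaten?
\item[(C)] Do deletions increase the number of passes?
\end{enumerate}

The answer to (A) depends on $m$. For $n^{1+\Omega(1)}\le m\le n^{O(1)}$, we show that $(1\pm o(1))\ln n/\ln\ln n$ passes are necessary and sufficient. The algorithm has ratio $(1+o(1))\ln n$, runs in polynomial time, and uses $\tO(n)$ space. The lower bound holds for any ratio $O(\log n)$ and any space $o(m/\log^7 n)$. So all of the memory between $\tO(n)$ and nearly $m$ saves only a vanishing fraction of the passes. For $m=n^{\log n}$, on the other hand, we show that $\Omega(\log n)$ passes are necessary even with $n^{O(1)}$ space. As far as we know, no earlier lower bound exceeded $\log n/\log\log n$.

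Both statements come from our answer to (B). With $\tO(s)$ space, where $n\le s\le m^{1-\Omega(1)}$, the best ratio in $p$ passes is
\[
\Theta\Bigl(\min\Bigl\{p,\frac{\log m}{\log s}\Bigr\}\cdot n^{1/(p+1)}+\log n\Bigr)
\]
(Theorem~\ref{thm:tight}). Thus the factor $p$ in the ratio of threshold greedy can be removed when $m$ is polynomial in $s$, and cannot be removed when $m\ge s^{p}$. The formula is proved for $\log\log n\le p\le\log n-1$ and $m$ at most quasi-polynomial. For smaller $p$ our upper and lower bounds still hold, but they differ by a factor $O((\log m)^{1/(p+1)})$.

As for (C), when $m=n^{O(1)}$ deletions cost at most a constant factor in the number of passes (Theorem~\ref{thm:dyn}).

\mypar{Our techniques: Basic idea.}
Let $k\approx\opt$. A pass with threshold $\tau$ can leave $k\tau$ elements uncovered. If the next threshold is $\tau/\lambda$, the next pass may therefore accept $k\lambda$ sets. Threshold greedy pays this price in every pass. We pay it only about $\log m/\log n$ times in total.

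To this end we give the sets weights, store a weighted sample during each pass, and afterwards run greedy on the sample until it gets stuck. Call a set \emph{heavy} if greedy would accept it at that point. No sampled set is heavy, so the heavy sets carry a tiny fraction of the weight, and we can multiply their weights by a large factor. It follows that no set is heavy often. Moreover, if only $h$ sets of the optimal cover are heavy, then only $O(h\tau)$ elements are uncovered, and the next pass accepts $O(h\lambda)$ sets. The sample fits in memory because each stored set has fewer than $\tau$ uncovered elements.

Reweighting by samples is due to Clarkson~\cite{Cla95}. It was applied to covering by Br\"onnimann and Goodrich~\cite{BG95}, and to streams in~\cite{AKZ19,Ass24}. Running greedy on a sample to eliminate most good candidates is the sample-and-prune method of Kumar et al.~\cite{KMVV13}, and a ``learn or cover'' dichotomy drives the online algorithm of Gupta, Kehne and Levin~\cite{GKL21}. What is new here is that the weights persist across thresholds, which lets us amortize the cost of the threshold passes.

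\mypar{Lower bounds.}
The instance of Assadi and Sundaresan~\cite{AS26} is a chain of random sets, in which each pass uncovers one more link. There each optimal set is hard to find in only one pass, which is the situation our algorithm exploits. We superimpose $C$ chains with different offsets, so that $C$ optimal sets are hard to find in every pass. The difficulty is that the instance must not contain sets that combine the best choices for all the chains. We therefore hide each optimal set in a tree of decoys, sampled conditionally on what the algorithm could know at the time. A general simulation lemma shows that the algorithm cannot tell the optimal sets from the decoys. Hiding a branch of a tree until a later part of the stream reveals it is a familiar device~\cite{CCM08,CW16,HMM26}, as is hiding a good set among decoys~\cite{FNSZ20}. The case $C=1$ of our bound is essentially the instance of~\cite{AS26}, with a count that gains a factor $p$ in the ratio.

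\section{Streaming Algorithm for Set Cover}\label{sec:alg}

\subsection{Algorithm}

The algorithm \alg{} is shown in Figure~\ref{fig:alg}. Its parameters are $\eps\in(0,1/2]$, a space bound $s\in[n,m]$, a number of passes $p\le\log n$, and a \emph{schedule} $\lambda_1,\dots,\lambda_{p+1}\ge2$.

It runs in parallel for the $O(\eps^{-1}\log n)$ guesses $k=\min\{n,\lfloor(1+\eps)^j\rfloor\}$, $j\ge0$. One of them satisfies $\opt\le k\le(1+\eps)\opt$, and we call this guess \emph{correct}. For a guess $k$, put $\Lambda_i=\lambda_1\cdots\lambda_i$ and
\[
\tau_i=\frac{n}{k\Lambda_i},\qquad
\beta_i=\Bigl\lceil\frac{\Lambda_i s}{n}\Bigr\rceil,\qquad
g=\lceil 2k\ln n\rceil+1,\qquad
r_i=\lceil\beta_i(g+3)\ln(m+1)\rceil .
\]
We require that $\tau_{p+1}\le1$.

The algorithm maintains the set $L$ of uncovered elements. Let $U_i$ be the value of $L$ at the end of iteration $i$. A set $S$ is \emph{heavy} for $V\subseteq U$ if $V\neq\emptyset$ and $|S\cap V|\ge(1-\eps)|V|/k$. The weights are defined by $w_0(S)=1$ and
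\[
w_i(S)=\begin{cases}\beta_i\,w_{i-1}(S)&\text{if $S$ is heavy for $U_i$,}\\ w_{i-1}(S)&\text{otherwise.}\end{cases}
\]
They are never stored. When $S$ arrives, its weight is recomputed from $U_1,\dots,U_{i-1}$.

During pass $i$ we draw $r_i$ independent samples from $\cF$, with probabilities proportional to $w_{i-1}$. Each sample is kept in a \emph{reservoir}, which replaces its content by the arriving set with probability equal to the weight of that set divided by the total weight seen so far. A reservoir stores only the identifier of $S$ and the elements of $S\cap L$. As $L$ only shrinks, this determines $S\cap L$ at all later times. If $\tau_i\le1$, then pass $i$ covers everything, so we skip the sampling, stop, and regard $U_i,\dots,U_p$ as empty.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\hspace{8.6cm}\=\kill
\underline{\alg$(U,\cF)$:}\\[2pt]
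\>\textbf{for} every guess $k$ \textbf{do in parallel}\\
\>\>$\sol\leftarrow\emptyset$,\quad $L\leftarrow U$\\
\>\>\textbf{for} $i=1,\dots,p$ \textbf{do}\\
\>\>\>\textbf{for} $S\in\cF$ \textbf{do}\>\>\texttt{// one pass}\\
\>\>\>\>\textbf{if} $|S\cap L|\ge\tau_i$ \textbf{then} add $S$ to $\sol$,\quad $L\leftarrow L\setminus S$\>\texttt{// size test}\\
\>\>\>\>offer $S\cap L$ with weight $w_{i-1}(S)$ to the $r_i$ reservoirs\\
\>\>\>\textbf{while} some sampled set $S$ is heavy for $L$ \textbf{do}\\
\>\>\>\>add $S$ to $\sol$,\quad $L\leftarrow L\setminus S$\>\texttt{// greedy step}\\
\>\>\>$U_i\leftarrow L$, and empty the reservoirs\\
\>\>\textbf{for} $e\in L$ \textbf{do} add to $\sol$ the first set of the stream containing $e$\\
\>\textbf{return} the smallest $\sol$
\end{tabbing}
\end{minipage}}
\caption{The streaming algorithm. The sets used in the last loop are recorded during the first pass, as in~\cite{CW16}.}
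\label{fig:alg}
\end{figure}

\subsection{Analysis}

\begin{lemma}\label{lem:space}
The algorithm makes at most $p$ passes, uses $\tO(s/\eps)$ space, runs in polynomial time, and always returns a cover.
\end{lemma}

\begin{proof}
Fix a guess. The sets $U_i$, the solution, and one covering set per element take $\tO(n)$ bits. After the size test, $|S\cap L|<\tau_i$. We sample only when $\tau_i>1$, so the reservoirs hold
\[
O(r_i\tau_i)=O\Bigl(\frac{\Lambda_i s}{n}\cdot k\log n\log m\cdot\frac{n}{k\Lambda_i}\Bigr)=O(s\log n\log m)
\]
identifiers of sets and elements. In such an iteration $\beta_i\le m$, so weights have $O(p\log m)$ bits. The other claims are immediate.
\end{proof}

The next lemma is a standard sampling bound.

\begin{lemma}\label{lem:sample}
Fix $V\subseteq U$, a distribution $\mu$ on $\cF$, an integer $g$, a number $\beta\ge1$, and a family $\cH(V')\subseteq\cF$ for every $V'\subseteq V$. Draw at least $\beta(g+3)\ln(m+1)$ independent samples from $\mu$. With probability at least $1-m^{-3}$, the following holds for every $V'$ obtained from $V$ by removing at most $g$ sets of $\cF$: if no sample lies in $\cH(V')$, then $\mu(\cH(V'))\le1/\beta$.
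\end{lemma}

\begin{proof}
There are at most $(m+1)^g$ such sets $V'$. If $\mu(\cH(V'))>1/\beta$, then all the samples miss $\cH(V')$ with probability at most $(m+1)^{-(g+3)}$. Apply the union bound.
\end{proof}

From now on we consider the correct guess. Fix an optimal cover, and let $h_i\le k$ be the number of its sets that are heavy for $U_i$. A greedy step multiplies $|L|$ by at most $1-(1-\eps)/k$. Hence the whole run makes at most
\begin{equation}\label{eq:greedy}
1+\frac{k\ln n}{1-\eps}\le g
\end{equation}
greedy steps.

\begin{lemma}\label{lem:heavy}
With probability at least $1-1/m$, we have $\sum_{i=1}^p h_i\ln\beta_i\le2k\ln m$.
\end{lemma}

\begin{proof}
Let $W_i=\sum_{S\in\cF}w_i(S)$. Consider an iteration $i$ that samples, and condition on the earlier iterations. Let $V$ be the value of $L$ at the end of pass $i$. It does not depend on the samples drawn in this pass. By~\eqref{eq:greedy}, $U_i$ is obtained from $V$ by removing at most $g$ sets, and no sampled set is heavy for $U_i$. Apply Lemma~\ref{lem:sample} with $\mu=w_{i-1}/W_{i-1}$, $\beta=\beta_i$, and $\cH(V')$ the family of sets that are heavy for $V'$. With probability at least $1-m^{-3}$, the sets heavy for $U_i$ have total weight at most $W_{i-1}/\beta_i$, and then $W_i\le2W_{i-1}$. If $U_i=\emptyset$, the weights do not change.

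So with probability at least $1-1/m$, every set $S$ has $w_p(S)\le W_p\le 2^pm\le m^2$. Summing $\ln w_p(S)$ over the sets of the optimal cover gives the claim.
\end{proof}

\begin{lemma}\label{lem:cost}
The solution satisfies
\[
|\sol|\le 1+\frac{k\ln n}{1-\eps}+k\lambda_1+\frac1\eps\sum_{i=1}^p h_i\lambda_{i+1}.
\]
\end{lemma}

\begin{proof}
After pass $i$, every set has fewer than $\tau_i$ uncovered elements. The optimal sets that are not heavy for $U_i$ together cover at most $(1-\eps)|U_i|$ elements of $U_i$. The $h_i$ heavy ones cover the rest. Therefore
\[
|U_i|\le h_i\tau_i/\eps .
\]
The size test accepts at most $n/\tau_1=k\lambda_1$ sets in the first pass, and at most $|U_i|/\tau_{i+1}\le h_i\lambda_{i+1}/\eps$ sets in pass $i+1$. Since $\tau_{p+1}\le1$, the last loop adds at most $|U_p|\le|U_p|/\tau_{p+1}\le h_p\lambda_{p+1}/\eps$ sets. The greedy steps are counted by~\eqref{eq:greedy}.
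\end{proof}

Lemma~\ref{lem:heavy} is weak in the early iterations, where $\beta_i$ is small. We compensate by lowering the threshold slowly at first.

\begin{theorem}\label{thm:alg}
Let $1\le p\le\log n-1$, $0<\eps\le1/2$ and $n\le s\le m$. With a suitable schedule, \alg{} makes at most $p$ passes, uses $\tO(s/\eps)$ space and polynomial time, and with probability at least $1-1/m$ has approximation ratio
\[
(1+4\eps)\ln n+O\Bigl(\frac1\eps\Bigl(p+\frac{\log m}{\log s}\cdot n^{1/(p+1)}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Let $P=p+1$ and $\lambda=n^{1/P}\ge2$, and choose $\lambda_i=\max\{2,\,e\lambda i/P\}$. Since $i!\ge(i/e)^i$, we have $\Lambda_i\ge(\lambda i/P)^i$. In particular $\Lambda_P\ge n$, so $\tau_{p+1}\le1$ as required. Also $\lambda_1\le2\lambda$, and $\lambda_{i+1}\le2+6\lambda i/P$ for $i\ge1$. Hence
\[
\sum_{i=1}^p h_i\lambda_{i+1}\le2kp+6\lambda\sum_{i=1}^p h_i\cdot\frac iP .
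\]
We split the last sum. There are at most $P/\sqrt\lambda$ indices $i\le P/\sqrt\lambda$, and each contributes at most $k/\sqrt\lambda$, for a total of at most $kP/\lambda$. For $i>P/\sqrt\lambda$ we have $\Lambda_i\ge\lambda^{i/2}=n^{i/(2P)}$, and so $\beta_i\ge s^{i/(2P)}$. That is, $i/P\le2\ln\beta_i/\ln s$. By Lemma~\ref{lem:heavy}, these indices contribute at most $4k\ln m/\ln s$. Altogether,
\[
\sum_{i=1}^p h_i\lambda_{i+1}\le 8kP+24k\lambda\,\frac{\ln m}{\ln s}.
\]
The theorem follows from Lemmas~\ref{lem:space} and~\ref{lem:cost}, since $k\le(1+\eps)\opt$ and $(1+\eps)/(1-\eps)\le1+4\eps$.
\end{proof}

\begin{corollary}\label{cor:alg}
If $m=n^{O(1)}$, then a $(1+o(1))\ln n$-approximate cover can be computed with high probability in $(1+o(1))\ln n/\ln\ln n$ passes, $\tO(n)$ space and polynomial time.
\end{corollary}

\begin{proof}
Take $s=n$, $\eps=(\ln\ln n)^{-1/2}$ and $p=\lceil\ln n/(\ln\ln n-\ln\ln\ln n)\rceil$. Then both $p$ and $n^{1/(p+1)}$ are $O(\ln n/\ln\ln n)$, and the ratio in Theorem~\ref{thm:alg} is $(1+O(\eps))\ln n$.
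\end{proof}

\section{Set Cover in Dynamic Streams}\label{sec:dyn}

In a \emph{dynamic} stream, each update inserts or deletes a set. An update shows the elements of the set and an identifier in $\{1,\dots,m\}$, and an identifier always refers to the same set. The instance $\cF$ consists of the sets that are present at the end. In this section $m=n^{O(1)}$. The size test can no longer be applied directly, as an accepted set might be deleted later.

\subsection{Preliminaries}

We use $\ell_0$-sampling~\cite{JST11}. For every constant $c$, there is a one-pass algorithm with polylogarithmic space that reads insertions and deletions of identifiers, and outputs a surviving identifier whose distribution is within total variation distance $m^{-c}$ of uniform. We use $\tO(n)$ samplers in total, so we may treat them as exact.

Suppose that membership in a subfamily of $\cF$ is determined by the set itself and by data that is fixed during the pass. Then in one pass we can count the subfamily and draw $\tO(n)$ independent uniform identifiers from it. The drawn sets belong to $\cF$, and we can read them in the next pass.

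\subsection{Algorithm}

We run \alg{} with $s=n$, $\eps=(\ln n)^{-1/8}$, and the constant schedule $\lambda_i=\lambda=\lceil(\ln n)^{1/4}\rceil$. Thus $\tau_i=n/(k\lambda^i)$ and $\beta_i=\lambda^i$. Let $\ell\ge1$ be the first index with $\tau_\ell\le1$, and let $Q=\lambda n/k$. There are $\ell$ iterations, and the last loop of the algorithm is omitted. Pass $i$ is replaced by two steps.

\begin{enumerate}
\item \emph{Size tests.} Repeat the following round $T=\lfloor\log m/\log Q\rfloor+1$ times. In one pass, draw $\lceil Q(k\lambda+3)\ln(m+1)\rceil$ uniform identifiers from $\cB=\{S\in\cF:|S\cap L|\ge\tau_i\}$, unless $\cB$ is empty. In a second pass, apply the size test to the drawn sets as they appear. This is sample-and-prune~\cite{KMVV13}, except that only identifiers are stored.

\item \emph{Weighted sample, if $i<\ell$.} Every weight is $\lambda^a$ for an integer $0\le a\le\ell^2$. In one pass, count the sets of each weight and draw $r_i$ uniform identifiers for each weight that occurs. From these, form $r_i$ independent samples with probabilities proportional to $w_{i-1}$. In a second pass, store $S\cap L$ for each sampled set $S$.
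\end{enumerate}
A run is discarded if it would have to store a set with $|S\cap L|\ge\tau_i$, or if it ends with $L\ne\emptyset$.

\subsection{Analysis}

\begin{lemma}\label{lem:filter}
For the correct guess, with high probability, the size tests of every iteration $i$ leave each set of $\cF$ with fewer than $\tau_i$ uncovered elements.
\end{lemma}

\begin{proof}
We use induction on $i$. At the start of iteration $i$ we have $|L|\le k\tau_{i-1}$, where $\tau_0=n/k$. So the size tests accept at most $k\lambda$ sets. After a round, none of the drawn sets belongs to $\cB$ any more. Apply Lemma~\ref{lem:sample} with $\mu$ uniform on $\cB$, $g=k\lambda$, $\beta=Q$, and $\cH(V')=\{S\in\cF:|S\cap V'|\ge\tau_i\}$. With probability at least $1-m^{-3}$, the round shrinks $\cB$ by a factor of at least $Q$. Since $Q^T>m$, the family $\cB$ is empty after $T$ rounds.
\end{proof}

\begin{theorem}\label{thm:dyn}
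If $m=n^{O(1)}$, then a $(1+o(1))\ln n$-approximate cover of a dynamic stream can be computed with high probability in $O(\log n/\log\log n)$ passes, $\tO(n)$ space and polynomial time.
\end{theorem}

\begin{proof}
We have $\ell\le\log Q/\log\lambda$ and $\log Q=O(\log m)$. For every guess, the number of passes is therefore at most $\ell(2T+2)=O(\log m/\log\lambda)$. A round of size tests draws $O(n\lambda^2\log m)$ identifiers. The weighted sample takes $\tO(n)$ space, as in Lemma~\ref{lem:space}.

Consider the correct guess. By Lemma~\ref{lem:filter}, the run is not discarded. The proofs of Lemmas~\ref{lem:heavy} and~\ref{lem:cost} apply with $p=\ell-1$, where iteration $\ell$ takes the place of the last loop. Lemma~\ref{lem:heavy} now says that $\sum_i i\,h_i\le2k\ln m/\ln\lambda$. Using $h_i\le k$ for $i\le\sqrt{\ln m}$, and this inequality for the other indices, we get $\sum_i h_i=O(k\sqrt{\ln m})$. By Lemma~\ref{lem:cost}, the ratio is
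\[
(1+4\eps)\ln n+O\bigl(\lambda\sqrt{\ln m}/\eps\bigr)=\ln n+O\bigl((\ln n)^{7/8}\bigr).\qedhere
\]
\end{proof}

\section{Lower Bound for Multipass Algorithms}\label{sec:lb}

The bounds of this section hold for streams without deletions and for algorithms with unlimited time. They hold even for \emph{$\alpha$-estimation}, where the algorithm only has to output a number in $[\opt,\alpha\cdot\opt]$ with probability at least $2/3$.

\begin{theorem}\label{thm:lb}
Let $1\le C\le p$ be integers, let $m\ge2n$, and suppose that $(n/\ln m)^{1/(p+1)}\ge30$. Every randomized $p$-pass algorithm that estimates $\opt$ within a factor
\[
\frac{C}{180}\Bigl(\frac{n}{\ln m}\Bigr)^{1/(p+1)}
\]
uses $\Omega(m^{1/(2C-1)}/p^7)$ bits of space.
\end{theorem}

We first show how to turn a random process for a single element into a hard stream. We then design the process.

\subsection{Trees of decoys}

The stream consists of $k$ blocks. A $p$-pass algorithm reads it in $N=pk$ \emph{steps}. Step $t=(i-1)k+j$, also written $(i,j)$, reads block $j=j(t)$ in pass $i$.

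\begin{definition}
A \emph{scheme} consists of independent finite random variables $Y=(Y_0,\dots,Y_N)$ and Boolean functions $\varphi_1,\dots,\varphi_k$ of $Y$, such that for every value of $Y$ some $\varphi_j(Y)$ equals $1$.

The \emph{window} of step $t$ consists of the variables $Y_t,\dots,Y_{\min(t+k-1,N)}$. Step $t$ is \emph{active} if $\varphi_{j(t)}$ depends on some variable in this window. Block $j$ is \emph{late} if step $(p,j)$ is active. The \emph{depth} of the scheme is the largest number of active steps of one block.

Finally, let $q_t=\Pr[\varphi_{j(t)}(Y)=1\mid Y_0,\dots,Y_{t-1}]$, and define
\[
\val(r)=\min\ \E\prod_{t=1}^N(1-q_t)^{c_t},
\]
where the minimum is over nonnegative integers $c_t$ with $\sum_t c_t\le r$, and $0^0=1$.
\end{definition}

Informally, $\varphi_j$ says whether the element lies in the optimal set of block $j$, and $Y_t$ becomes known just after step $t$. At step $t$ the algorithm can do no better than pick a set that contains the element with probability $q_t$.

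\mypar{The instance.}
Fix a scheme of depth $D$ and an integer $M\ge1$ with $n+kM^D\le m$. Choose independently:
\begin{itemize}
\item a copy of $Y$ for each of the $n$ elements, called its \emph{true values};
\item a uniform bit $b$;
\item a uniform \emph{pointer} $a_t\in\{1,\dots,M\}$ for each active step $t$.
\end{itemize}
Let $Z$ denote all of these choices.

Consider a block $j$ with active steps $t_1<\dots<t_d$, and put $t_0=0$ and $t_{d+1}=N+1$. The block is built from a complete $M$-ary tree of depth $d$. A node at depth $l$ has a \emph{label}, which gives each element values for the variables $Y_t$ with $t_l\le t<t_{l+1}$. If the block is late, the label of each leaf also contains a bit. The \emph{true path} starts at the root and follows the pointers $a_{t_1},\dots,a_{t_d}$. Its nodes are labeled with the true values, and its leaf, the \emph{true leaf}, gets the bit $b$ if the block is late. All other labels are \emph{fresh}: they are independent samples of the same variables, and independent uniform bits.

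The path from the root to a leaf gives each element a complete value of $Y$. The set of the leaf consists of the elements for which $\varphi_j$ is $1$ on this value, except that it is empty if the leaf has the bit $0$. The content $X_j$ of block $j$ is the list of the sets of its leaves, from left to right. Note that $X_1,\dots,X_k$ are independent given $Z$. At the end of the stream we append the $n$ singletons, and enough empty sets to bring the total to $m$. These fixed sets are read as part of the last step of each pass.

\begin{lemma}\label{lem:gap}
If $b=1$, then $\opt\le k$. If $n\cdot\val(r)\ge8(r\ln m+5)$, then conditioned on $b=0$ we have $\opt>r$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
If $b=1$, the sets of the $k$ true leaves form a cover.

Let $b=0$, and condition on the pointers and all the bits. The elements are then independent and identically distributed. Fix at most $r$ leaves, and drop those with bit $0$, which include the true leaves of the late blocks. Assign each remaining leaf to a step, as follows. If its path first leaves the true path at depth $l$, assign it to the step $t_l$ of its block. If it is the true leaf of a block $j$ that is not late, assign it to $(p,j)$. Let $c_t$ be the number of leaves assigned to $t$. We claim that, given its true values, an element $e$ is missed by all these leaves with probability at least $\prod_t(1-q_t)^{c_t}$.

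For a node $v$ of block $j$, let $q(v)$ be the probability that $\varphi_j=1$ given the values of $e$ on the path from the root to $v$. Take $c$ leaves below $v$ whose paths use only fresh labels after $v$. We show, by induction on the height of $v$, that given the values down to $v$ these leaves all miss $e$ with probability at least $(1-q(v))^c$. This is clear if $v$ is a leaf. Otherwise, a child $v'$ with $c'\ge1$ of the leaves below it has a fresh label, so $\E\,q(v')=q(v)$. By induction and Jensen's inequality, its leaves miss $e$ with probability at least $\E(1-q(v'))^{c'}\ge(1-q(v))^{c'}$. Different children are independent, which completes the induction.

For the node $v$ at depth $l-1$ of the true path we have $q(v)=q_{t_l}$. So the leaves assigned to an active step $t$ miss $e$ with probability at least $(1-q_t)^{c_t}$. If block $j$ is not late, then $q_{(p,j)}=\varphi_j(Y)$, so the same bound holds for its true leaf. Leaves assigned to different steps use disjoint fresh labels, and the claim follows.

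Thus each element is missed with probability at least $\val(r)$. By the Chernoff bound, the probability that at most $n\cdot\val(r)/2$ elements are missed is at most $\exp(-n\cdot\val(r)/8)\le e^{-5}m^{-r}$. By the union bound, with probability at least $0.99$ every choice of at most $r$ leaves misses more than $n\cdot\val(r)/2>r$ elements. Then $r$ singletons cannot complete the cover.
\end{proof}

Let $G_t$ consist of the true values of $Y_0,\dots,Y_{t-1}$ and the pointers $a_{t'}$ with $t'<t$. We show next that, given $G_t$, information about the block read at step $t$ says little about $Z$. We write $\KL$ for relative entropy in nats, and $\|\cdot\|$ for total variation distance.

\begin{lemma}\label{lem:hide}
Fix a step $t$, let $j=j(t)$, and condition on a value of $G_t$. Let $A$ be an event of positive probability that is determined by $X_j$. Let $\mu$ be the law of $Z$, and $\mu_A$ its law given $A$. Then
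\[
\KL(\mu_A\,\|\,\mu)\le\frac1M\ln\frac1{\Pr[A]}.
\]
\end{lemma}

\begin{proof}
Suppose first that block $j$ has no active step at or after $t$. Then the block is not late, its pointers are fixed, and $\varphi_j$ does not depend on $Y_t,\dots,Y_N$. So $X_j$ is a function of fresh labels only, and $\mu_A=\mu$.

Otherwise, let $t_l\ge t$ be the next active step of the block, and write $a=a_{t_l}$. The node at depth $l-1$ of the true path is fixed by $G_t$. Let $T=(T_1,\dots,T_M)$ be the labeled subtrees rooted at its children. The true labels in these subtrees have the same law as fresh ones. Hence $T_1,\dots,T_M$ are independent and identically distributed, and independent of the pointers. Let $F$ be the fresh labels of the block outside these subtrees. Let $R$ consist of the pointers not yet fixed other than $a$, the true values of the variables $Y_{t'}$ with $t\le t'<t_l$, and the bit $b$ if the block is not late. Then $T$, $F$, $a$ and $R$ are independent.

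The steps of block $j$ from $t$ up to but excluding $t_l$ are inactive, so $\varphi_j$ does not depend on $Y_{t'}$ for $t\le t'<t_l$. Therefore $X_j$ is a function of $(T,F)$. On the other hand, $Z$ is a function of $(a,T_a,R)$, since the remaining true labels can be read along the true path in $T_a$. Conditioning on $A$ leaves $a$ uniform, and leaves $a$ and $R$ independent of each other and of $T$. Writing $T|A$ for the law of $T$ given $A$, we obtain
\[
\KL(\mu_A\,\|\,\mu)\le\frac1M\sum_{c=1}^M\KL\bigl(T_c|A\;\big\|\;T_c\bigr)\le\frac1M\KL\bigl(T|A\;\big\|\;T\bigr)\le\frac1M\ln\frac1{\Pr[A]}.
\]
The first inequality is data processing. The second holds because the law of $T$ is a product. The third holds because conditioning on $A$ multiplies probabilities by at most $1/\Pr[A]$.
\end{proof}

\begin{lemma}\label{lem:sim}
Let $s\ge8$ and $M\ge10^4sN^3$. A $p$-pass algorithm with $s$ bits of space outputs $b$ with probability at most $0.54$.
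\end{lemma}

\begin{proof}
By averaging we may assume that the algorithm is deterministic. Let $\Pi_t$ be its state after step $t$. Fix $t$, let $j=j(t)$, and let $\pi=(\pi_1,\dots,\pi_{t-1})$ be a sequence of states. Let $A_\pi$ be the event that $X_j$ produces the transitions prescribed by $\pi$ at all the earlier steps of block $j$. Let $A_{\pi,y}\subseteq A_\pi$ be the event that, in addition, $X_j$ leads from $\pi_{t-1}$ to the state $y$ at step $t$. (For $t=1$, $\pi_0$ is the initial state.)

The event $\Pi_{<t}=\pi$ imposes a separate condition on each block, and the blocks are independent given $Z$. So given $Z=z$ and $\Pi_{<t}=\pi$, the state $\Pi_t$ has the law
\[
\rho(y\mid z,\pi)=\Pr[A_{\pi,y}\mid A_\pi,\,Z=z].
\]
Define a simulated sequence $\Pi'$ by drawing $\Pi'_t$, given $Z$ and $\Pi'_{<t}=\pi$, from
\[
\kappa(y\mid G_t,\pi)=\Pr[A_{\pi,y}\mid A_\pi,\,G_t].
\]
Both laws are chosen arbitrarily when the condition has probability zero. The sequence $\Pi'$ depends on $Z$ only through $G_N$, so it is independent of $b$. We couple $\Pi$ and $\Pi'$ by using the same $Z$, and an optimal coupling of $\rho$ and $\kappa$ for as long as the sequences agree. It suffices to show that they differ with probability at most $0.04$.

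Call a pair $(G_t,\pi)$ \emph{rare} if $\Pr[A_\pi\mid G_t]<2^{-2sN}$. There are at most $2^{sN}$ sequences $\pi$, and $\Pi_{<t}=\pi$ implies $A_\pi$. Hence $(G_t,\Pi_{<t})$ is rare with probability at most $2^{-sN}$.

Now fix a pair $(G_t,\pi)$ that is not rare, and abbreviate $\kappa(y)=\kappa(y\mid G_t,\pi)$. Let $\mu$ be the law of $Z$ given $G_t$. Let $\mu_\pi$ and $\mu_{\pi,y}$ be this law conditioned further on $A_\pi$ and on $A_{\pi,y}$. By Lemma~\ref{lem:hide}, and since $\kappa$ has entropy at most $s\ln2$,
\[
\KL(\mu_\pi\,\|\,\mu)\le\frac{2sN\ln2}{M},\qquad
\sum_y\kappa(y)\,\KL(\mu_{\pi,y}\,\|\,\mu)\le\frac{3sN\ln2}{M}.
\]
Compare the following three distributions of a pair $(z,y)$:
\[
\mu(z)\rho(y\mid z,\pi),\qquad
\mu_\pi(z)\rho(y\mid z,\pi)=\kappa(y)\mu_{\pi,y}(z),\qquad
\kappa(y)\mu(z).
\]
The triangle inequality, followed by the inequalities of Pinsker and Jensen, gives
\begin{equation}\label{eq:step}
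\E_{z\sim\mu}\bigl\|\rho(\cdot\mid z,\pi)-\kappa\bigr\|
\le\|\mu-\mu_\pi\|+\sum_y\kappa(y)\|\mu_{\pi,y}-\mu\|
\le3\sqrt{sN/M}.
\end{equation}

The sequence $\Pi'_{<t}$ depends on $Z$ only through $G_t$. So given $G_t$ and $\Pi'_{<t}$, the law of $Z$ is exactly $\mu$. The probability that $\Pi$ and $\Pi'$ first differ at step $t$ is thus at most the probability that $(G_t,\Pi_{<t})$ is rare, plus the bound in~\eqref{eq:step}. Summing over $t$ gives at most
\[
N2^{-sN}+3N\sqrt{sN/M}\le2^{-8}+0.03<0.04.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:lift}
Suppose that a scheme with $k$ blocks and depth at most $D$, where $D\ge1$, satisfies $n\cdot\val(r)\ge8(r\ln m+5)$, and that $m\ge n+k$. If $\alpha k<r+1$, then every $p$-pass algorithm for $\alpha$-estimation uses $\Omega\bigl((\frac{m-n}{k})^{1/D}/(pk)^3\bigr)$ bits of space.
\end{corollary}

\begin{proof}
Take $M=\lfloor((m-n)/k)^{1/D}\rfloor$. By Lemma~\ref{lem:gap}, comparing the estimate with $r+1$ recovers $b$ with probability at least $0.99\cdot\frac23>0.54$. By Lemma~\ref{lem:sim}, the space $s$ satisfies $\max\{s,8\}>M/(10^4N^3)$.
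\end{proof}

\subsection{Staggered chains}

Fix $1\le C\le p$ and $0<\theta\le1/2$, and let $k=p+C$. The variable $Y_0$ is an \emph{offset} $\sigma$, uniform in $\{1,\dots,C\}$. For each possible offset $\sigma$ and each $l\in\{1,\dots,p\}$ there is a coin $\xi_{\sigma,l}$, which equals $1$ with probability $\theta$ and $0$ otherwise. This coin is the variable $Y_t$ of the step $t=(l,\,\sigma+p-l)$. These steps are distinct, and all the other variables are constant.

For an element with offset $\sigma$, the \emph{level} of block $j$ is $d=\sigma+p-j$. We set $\varphi_j=1$ if and only if
\begin{enumerate}
\item[(i)] $0\le d\le p$,
\item[(ii)] $\xi_{\sigma,l}=1$ for all $l$ with $\max\{1,d-C+1\}\le l\le d$, and
\item[(iii)] $d=p$ or $\xi_{\sigma,d+1}=0$.
\end{enumerate}
If the sequence $\xi_{\sigma,1},\dots,\xi_{\sigma,p}$ starts with exactly $d$ ones, then the block of level $d$ has $\varphi_j=1$. So this is a scheme. Condition (ii) looks back only $C$ coins, which keeps the depth small.

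\begin{lemma}\label{lem:chain}
This scheme has depth at most $2C-1$, and $\val(r)\ge\theta^p\exp(-6\theta r/C)$.
\end{lemma}

\begin{proof}
Fix a block $j$ and an offset $\sigma$, and let $d=\sigma+p-j$. The coin $\xi_{\sigma,l}$ belongs to step $(l,\,j+d-l)$. For $l\le d$, it lies in the window of step $(l,j)$. The coin $\xi_{\sigma,d+1}$ belongs to step $(d+1,j-1)$. It lies in the window of step $(d,j)$ if $d\ge1$, and in no window of block $j$ if $d=0$. So the offset $\sigma$ makes block $j$ active only in passes $d-C+1,\dots,d$. As $\sigma$ varies, $d$ takes $C$ consecutive values, so at most $2C-1$ passes are active.

Let $\mathcal E$ be the event that $\xi_{\sigma,1}=\dots=\xi_{\sigma,p}=1$ for the element's own offset $\sigma$. It has probability $\theta^p$ and is independent of $\sigma$. We bound $q_t$ on $\mathcal E$, for a step $t=(i,j)$. If $d$ is not between $0$ and $p$, then $q_t=0$. If $0\le d<i$, then the coin $\xi_{\sigma,d+1}=1$ belongs to a step before $t$, and again $q_t=0$. If $i\le d\le p$, then none of $\xi_{\sigma,i},\dots,\xi_{\sigma,d}$ belongs to a step before $t$. Condition (ii) requires $\min\{d-i+1,C\}$ of them to be $1$, so $q_t\le\theta^{\min\{d-i+1,\,C\}}$.

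Let $\bar q_t(\sigma)\le1/2$ denote the resulting upper bound, which is $0$ in the first two cases. Different offsets give different values of $d$, and so
\[
\sum_{\sigma=1}^C\bar q_t(\sigma)\le\sum_{x\ge1}\theta^x+C\theta^C\le3\theta .
\]
Now let $\sum_tc_t\le r$. Using $1-x\ge e^{-2x}$ on $[0,1/2]$, and then Jensen's inequality,
\[
\E\prod_t(1-q_t)^{c_t}\ge\theta^p\,\E_\sigma\exp\Bigl(-2\sum_tc_t\bar q_t(\sigma)\Bigr)\ge\theta^p\exp(-6\theta r/C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $P=p+1$ and $\lambda=\frac1{15}(n/\ln m)^{1/P}\ge2$. Use the scheme above with $\theta=1/\lambda$, and let $r=\lfloor CP\lambda/6\rfloor$. By Lemma~\ref{lem:chain},
\[
n\cdot\val(r)\ge(15\lambda)^P\ln m\cdot\lambda^{-p}e^{-P}=(15/e)^P\lambda\ln m\ge7P^2\lambda\ln m\ge8(r\ln m+5).
\]
The last two inequalities use $P\ge2$, $\lambda\ge2$ and $r\le P^2\lambda/6$. The ratio in the theorem is $\alpha=C\lambda/12$. Since $k\le2p$, we have $\alpha k<CP\lambda/6<r+1$. Apply Corollary~\ref{cor:lift} with $D=2C-1$, noting that $(m-n)/k\ge m/(4p)$ and $(pk)^3\le8p^6$.
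\end{proof}

\subsection{Tightness of the trade-off}

It remains to account for the term $\log n$. A bound of this kind is due to Nisan~\cite{Nis02} for two parties; see also~\cite{MV17}. We include the version we need, which follows from a trivial scheme.

\begin{lemma}\label{lem:ln}
Fix $0<\delta<1/2$. If $n$ is large, $m\ge2n$ and $\log m\le n^{\delta/2}$, then every $p$-pass algorithm that estimates $\opt$ within $(1-2\delta)\ln n$ uses $\Omega_\delta(m/p^3)$ bits of space.
\end{lemma}

\begin{proof}
Let $k=\lceil1/\delta\rceil$. Let $Y_N$ be uniform in $\{1,\dots,k\}$, let the other variables be constant, and let $\varphi_j=1$ if and only if $Y_N=j$. The depth is $1$, and $q_t=1/k$ for all $t$. For $r=\lfloor(1-\delta)(k-1)\ln n\rfloor$ we have $\val(r)\ge e^{-r/(k-1)}\ge n^{\delta-1}$. Since $(1-2\delta)k\ln n<r+1$, Corollary~\ref{cor:lift} applies.
\end{proof}

\begin{theorem}\label{thm:tight}
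Fix $\gamma>0$ and $c\ge1$. Suppose that $n\le s\le m^{1-\gamma}$, $\log m\le\log^c n$, and $\log\log n\le p\le\log n-1$. The best approximation ratio of a randomized $p$-pass algorithm with $\tO(s)$ space is
\[
\Theta\Bigl(\min\Bigl\{p,\frac{\log m}{\log s}\Bigr\}\cdot n^{1/(p+1)}+\log n\Bigr),
\]
where the constants depend only on $\gamma$ and $c$. This holds both for finding a cover and for estimating its size.
\end{theorem}

\begin{proof}
For the upper bound, take the better of two algorithms: Theorem~\ref{thm:alg} with $\eps=1/2$, and the $p$-pass $(p+1)n^{1/(p+1)}$-approximation in $\tO(n)$ space of~\cite{CW16}.

For the lower bound, Lemma~\ref{lem:ln} gives the term $\log n$. Our assumptions imply $(\ln m)^{1/(p+1)}\le2^c$. So if $(n/\ln m)^{1/(p+1)}<30$, the other term is $O(p)=O(\log n)$ and we are done. Otherwise, apply Theorem~\ref{thm:lb} with
\[
C=\min\Bigl\{p,\ \max\Bigl\{1,\Bigl\lfloor\frac{\log m}{4\log s}\Bigr\rfloor\Bigr\}\Bigr\}=\Omega\Bigl(\min\Bigl\{p,\frac{\log m}{\log s}\Bigr\}\Bigr).
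\]
The resulting space bound is $\Omega(m/p^7)$ if $C=1$, and $\Omega(s^2/p^7)$ if $C>1$. Both exceed $\tO(s)$.
\end{proof}

\begin{corollary}\label{cor:passes}
Consider randomized algorithms with approximation ratio $O(\log n)$.
\begin{enumerate}
\item[(a)] If $2n\le m\le n^{O(1)}$, then with $o(m/\log^7n)$ space, $(1-o(1))\ln n/\ln\ln n$ passes are necessary.
\item[(b)] If $m=n^{\log n}$, then with $n^{O(1)}$ space, $\Omega(\log n)$ passes are necessary.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), fix $0<\delta<1$ and let $p=\lfloor(1-\delta)\ln n/\ln\ln n\rfloor$. Theorem~\ref{thm:lb} with $C=1$ rules out the ratio $(\ln n)^{1/(1-\delta)-o(1)}$, which is $\omega(\log n)$.

For (b), let the space be $s=n^{c_0}$ and let $p=\lfloor\log n/K\rfloor$ for a constant $K\ge\max\{c_0,2\}$. Theorem~\ref{thm:tight} gives the ratio $\Omega(2^K\log n/K)$, with a constant independent of $K$. This exceeds any given multiple of $\log n$ once $K$ is large enough.
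\end{proof}

For $n^{1+\Omega(1)}\le m\le n^{O(1)}$, Lemma~\ref{lem:ln} and Corollary~\ref{cor:passes}(a) show that both leading constants in Corollary~\ref{cor:alg} are optimal. They also show that Theorem~\ref{thm:dyn} is optimal up to a constant factor in the number of passes.

\end{document}
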